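\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\pt}{\partial_\theta}
\newcommand{\pz}{\partial_z}
\newcommand{\pzb}{\partial_{\bar z}}
\newcommand{\Om}{\Omega}
\newcommand{\pOm}{\partial\Omega}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of the {\it a priori} estimates for a self-gravitating incompressible liquid with free boundary.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lindblad and Nordgren which bounds, for a self-gravitating incompressible liquid in the plane, the velocity in $H^5$ and the Lagrangian map in $H^{5.5}$. The proof is built on one complex vector field which is tangent to the boundary and is nowhere parallel to the Cauchy--Riemann operator of the moving domain. With this field the divergence-curl estimate follows from an identity, and the estimate for the gravitational potential follows from Cauchy's formula.
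\end{abstract}

\section{Introduction.}

Consider an inviscid liquid of unit density which fills a bounded domain $\Om_t\subseteq\R^2$ at time $t$. Write $v$ for its velocity and $p$ for its pressure, and put $\na_j=\pa/\pa x^j$ and $D_t=\pa_t+v^k\na_k$. The equations of motion are
\begin{equation}\label{eq:euler}
D_tv=-\na p-\na\phi,\qquad \dv v=0\qquad\text{in }\Om_t,
\end{equation}
with the potential
\begin{equation}\label{eq:phi}
\phi=-\chi_{\Om_t}*\Phi,\qquad \Phi(x)=\frac1{2\pi}\log|x|,
\end{equation}
so that $\Delta\phi=-1$ in $\Om_t$. (The sign is that of \cite{LN}; it plays no role below.) The surface moves with the liquid and carries no tension:
\begin{equation}\label{eq:bc}
p=0\ \text{ on }\pOm_t,\qquad D_t\ \text{ is tangent to }\ \textstyle\bigcup_t\,\{t\}\times\pOm_t .
\end{equation}
At the initial time we assume the Taylor sign condition
\begin{equation}\label{eq:taylor}
\na p\cdot N\le -c_0<0\quad\text{on }\pOm_0,
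\end{equation}
where $N$ is the outward unit normal. Without such a condition the problem can be ill-posed \cite{Ebin}.

Let $\Om$ be the unit disc and let $x_0:\overline\Om\to\overline{\Om}_0$ be a diffeomorphism with Jacobian $1$. The Lagrangian map $x$ and the Lagrangian velocity $V$ are given by
\begin{equation}\label{eq:flow}
\frac{\pa x}{\pa t}(t,y)=V(t,y)=v(t,x(t,y)),\qquad x(0,y)=x_0(y).
\end{equation}
Each $x(t,\cdot):\overline\Om\to\overline{\Om}_t$ is then a diffeomorphism with Jacobian $1$. As usual for {\it a priori} estimates, we work with a solution which is smooth up to the boundary, and the bounds involve only the norms in the statement. With $\|\cdot\|_s$ the norm of $H^s(\Om)$, we prove the following, which is theorem 1.1 of \cite{LN} with the dependence of $T$ and $P$ made explicit.

\begin{theorem}\label{main}
Let $v$, $p$ and $x$ solve \eqref{eq:euler}--\eqref{eq:flow} for $0\le t\le T_0$, and let
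\[
E(t)=\sup_{[0,t]}\Big[\|V\|_5+\|x\|_{5.5}+\|\curl v\|_{H^{4.5}(\Om_t)}\Big].
\]
There is a polynomial $P$, depending only on $c_0$, such that
\[
E(T)\le P\big[E(0)\big]\qquad\text{for }\ T=\min\big\{T_0,\,1/P[E(0)]\big\}>0 .
\]
\end{theorem}

In particular, $P$ does not depend on how close $\pOm_0$ comes to touching itself.

\subsection{Background.}

Without self-gravitation, well-posedness in Sobolev spaces is due to Wu \cite{Wu1,Wu2} for irrotational flows. For flows with vorticity, {\it a priori} estimates were found by Christodoulou and Lindblad \cite{CL}, and solutions were constructed by Lindblad \cite{L} and by Coutand and Shkoller \cite{CS1,CS2}; see \cite{SZ,IPTT} for Eulerian treatments. The Lagrangian estimates were shortened, for a flat initial surface, by Kukavica, Tuffaha and Vicol \cite{KTV} and by Kukavica and O\.za\'nski \cite{KO}. These last two proofs use fractional tangential derivatives and a divergence-curl estimate with boundary data.

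Self-gravitation was included by Lindblad and Nordgren \cite{LN}, and in three dimensions by Nordgren \cite{N} and, for compressible liquids, by Ginsberg, Lindblad and Luo \cite{GLL}. In \cite{LN} the potential is estimated by enlarging the domain, smoothing $\chi_{\Om_t}$ and running inductions over nested cut-off functions. Sharp estimates of the same kind follow from the work of Cruz and Tolsa \cite{CT} and Prats \cite{P} on the Beurling transform of a characteristic function, which approximates the boundary by polynomial graphs at all scales.

Several ideas below are borrowed. The form of the energy goes back to \cite{CL}. We write it with Alinhac's good unknown \cite{A}, as in \cite{MR,GW,LZ}, where it is used to avoid extra regularity of the coordinates. The propagation of the curl of $\pa x/\pa y$ appears in \cite{CS1,LN,KTV}. Bieri, Miao, Shahshahani and Wu \cite{BMSW} expressed the gravitational force by a Cauchy integral in their study of irrotational flows, and the rule for differentiating a Cauchy integral is classical, see \cite{Bell}.

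What we add is the use of the single vector field
\[
Z=\pa_y-\bar y^{2}\pa_{\bar y},\qquad y=y^1+iy^2,
\]
in place of the usual families of tangential and interior derivatives. Its real and imaginary parts are familiar generators of the M\"obius group of the disc, but we have not seen it used in this problem. It is tangent to $\pOm$, and $Z(x^1+ix^2)$ has no zero on $\overline\Om$, simply because $x$ preserves orientation. The divergence-curl estimate, the regularity of $\phi$ and $p$, and the extra half derivative of $x$ all come from this observation. We need no cut-off functions, no enlargement or approximation of the domain, no fractional derivative operators and no divergence-curl estimate with boundary data. We quote only textbook facts, which are stated where they are needed.

\section{Preliminaries.}

\subsection{Change of variables.}

Every function on $\Om_t$ is regarded as a function on $\Om$ by means of $x(t,\cdot)$. Then $dx=dy$, and $\dot f=D_tf$ is the time derivative at fixed $y$. With $\pa_a=\pa/\pa y^a$ we have $\pa_a=(\pa_ax^j)\na_j$ and $\na_j=A^a_j\pa_a$. Because the Jacobian is $1$, the entries of $A$ are, up to sign, those of $\pa x/\pa y$. If $Y$ is $D_t$, or a vector field $c^a(y)\pa_a$ with complex coefficients, the chain rule gives
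\begin{equation}\label{eq:comm}
[Y,\na_j]f=-(\na_jYx^k)\,\na_kf .
\end{equation}

We use the complex notation $y=y^1+iy^2$, $z=x^1+ix^2$, $w=V^1-iV^2$ and
\[
\pa_y=\tfrac12(\pa_1-i\pa_2),\qquad \pz=\tfrac12(\na_1-i\na_2),
\]
with conjugate operators $\pa_{\bar y}$ and $\pzb$. The Laplacian is always the Eulerian one, $\Delta=\na_j\na_j=4\pz\pzb$. Let $\omega=\curl v=\na_1V^2-\na_2V^1$. Incompressibility, and the curl and divergence of Euler's equation, give
\begin{equation}\label{eq:basic}
\pzb w=-\tfrac i2\,\omega,\qquad \dot\omega=0,\qquad \Delta p=1-(\na_jV^k)(\na_kV^j).
\end{equation}

\subsection{Norms.}\label{norms}

Sobolev spaces of fractional order are defined by interpolation, and $H^{-1}$ is the dual of $H^1_0$. We write $|\cdot|_s$ for the norm of $H^s(\pOm)$. The letter $C$ denotes absolute constants. Put
\[
K=1+\|x\|_5+\|V\|_4 .
\]
The notation $a\les b$ means $a\le CK^{C}b$, all quantities being taken at the same time.

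We use the following standard facts about the disc, see \cite{LM}. We have $H^2\subset L^\infty$, and $\|f\|_{s+1}$ is equivalent to $\|f\|_0+\sum_a\|\pa_af\|_s$ for $s\ge0$. For $s\ge1$ the trace satisfies $|f|_{s-1/2}\le C\|f\|_s$, and the Poisson integral is bounded from $H^{s-1/2}(\pOm)$ to $H^s(\Om)$. For $q\ge2$ the space $H^q$ is an algebra, so by interpolation and duality
\begin{equation}\label{eq:prod}
\|fg\|_s\le C\|f\|_q\|g\|_s\qquad\text{if }0\le s\le q\text{ or }s=-1 .
\end{equation}
If $L$ is a fixed differential operator of order $m\le4$ with smooth coefficients, then
\begin{equation}\label{eq:leib}
\|L(fg)-fLg\|_{4-m}\le C\|f\|_4\|g\|_3 .
\end{equation}
Indeed, the terms to be estimated in $L^2$ are $(\pa^\alpha\pa_af)(\pa^\beta g)$ with $|\alpha|+|\beta|\le3$. One of $|\alpha|$, $|\beta|$ is at most $1$, and the corresponding factor lies in $H^2\subset L^\infty$.

Since $\|A\|_4+\|\pa x/\pa y\|_4\les1$, \eqref{eq:prod} gives
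\begin{equation}\label{eq:equiv}
\|\na f\|_s\les\|f\|_{s+1}\les\|f\|_0+\|\na f\|_s,\qquad 0\le s\le4,
\end{equation}
and the first inequality also holds for $s=-1$. Hence $\|f\|_s\les\|f\|_{H^s(\Om_t)}\les\|f\|_s$ for $s=0,\dots,5$, and by interpolation for all $0\le s\le 5$.

\subsection{A special derivative.}

Let $Z=\pa_y-\bar y^2\pa_{\bar y}$, and let $(r,\theta)$ be polar coordinates on $\Om$. Note that $Z$ commutes with $D_t$.

\begin{lemma}\label{Zlemma}
On $\pOm$ we have $Z=-i\bar y\,\pt$. The function $Zz$ has no zero on $\overline\Om$, and $\|1/Zz\|_4\les1$.
\end{lemma}

\begin{proof}
The first statement follows from $\pt=i(y\pa_y-\bar y\pa_{\bar y})$ and $y\bar y=1$. The Jacobian of $x$ is $|\pa_yz|^2-|\pa_{\bar y}z|^2=1$. So for $|y|\le1$,
\[
|Zz|\ge|\pa_yz|-|\pa_{\bar y}z|=\frac1{|\pa_yz|+|\pa_{\bar y}z|}\ge\frac1{CK}.
\]
A derivative of $1/Zz$ of order at most $4$ is a sum of products of a power of $1/Zz$ and derivatives of $Zz$ of total order at most $4$. In each product at most one derivative has order greater than $2$. We estimate it in $L^2$ and the other factors in $L^\infty$.
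\end{proof}

By the chain rule $Z=(Zz)\pz+(Z\bar z)\pzb$. We may therefore define, on the whole closed disc,
\begin{equation}\label{eq:X}
X=\frac1{Zz}\,Z=\pz+\mu\,\pzb,\qquad \mu=\frac{Z\bar z}{Zz}.
\end{equation}
Lemma \ref{Zlemma} and \eqref{eq:prod} show that
\begin{equation}\label{eq:Xbound}
\|\mu\|_4\les1,\qquad \|Xf\|_s\les\|Zf\|_s\le C\|f\|_{s+1}\quad(0\le s\le4).
\end{equation}
We also have the commutator bounds
\begin{align}
\|[Z,\na]f\|_s&\les\|f\|_{s+1}, & s&=-1,0,\dots,3,\label{eq:c1}\\
\|[Z^m,\na]f\|_{4-m}&\les\|f\|_4, & m&=0,\dots,4.\label{eq:c2}
\end{align}
The first follows from \eqref{eq:comm} and \eqref{eq:prod}, since $\|\na Zx\|_3\les1$. The second follows from \eqref{eq:leib}, since $[Z^m,\na_j]=[Z^m,A^a_j]\pa_a+A^a_j[Z^m,\pa_a]$ and $[Z^m,\pa_a]$ has order at most $m$.

\subsection{The Hodge-decomposition inequality.}

\begin{lemma}\label{hodge}
For a smooth complex function $u$ and real $0\le s\le4$,
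\[
\|u\|_{s+1}\les\|u\|_0+\|\pzb u\|_s+\|Zu\|_s .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:X}, $\pz u=Xu-\mu\,\pzb u$. Now use \eqref{eq:Xbound} and \eqref{eq:equiv}.
\end{proof}

\section{Elliptic estimates.}

In this section the time is fixed, and we bound $\phi$ and $p$ in terms of $K$ alone.

\subsection{Estimates for $\phi$.}

\begin{theorem}\label{phithm}
$\|\na\phi\|_5\les1$.
\end{theorem}

\begin{proof}
For $g$ smooth on $\overline{\Om}_t$ and $z\in\Om_t$, let
\[
\cC g(z)=\frac1{2\pi i}\oint_{\pOm_t}\frac{g(\zeta)\,d\zeta}{\zeta-z},\qquad
\cS g=\frac1{\pi z}*(\chi_{\Om_t}g).
\]
We recall two classical facts, see \cite{AIM}. The first is Cauchy's formula $g=\cC g+\cS\pzb g$ in $\Om_t$. The second is that $\pz\cS g$ is obtained from $\chi_{\Om_t}g$ by a Fourier multiplier of modulus one, so that $\|\pz\cS g\|_0\le\|g\|_0$. Together they give
\begin{equation}\label{eq:cauchy}
\|\pz\cC g\|_0\le\|\pz g\|_0+\|\pzb g\|_0\les\|g\|_1 .
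\end{equation}
By lemma \ref{Zlemma}, $Xg=\pt g/\pt z$ on the boundary; that is, $dg=(Xg)\,d\zeta$ along $\pOm_t$. An integration by parts on this closed curve shows that $\pz\cC g=\cC Xg$.

Since $\pz\Phi=1/(4\pi z)$, Cauchy's formula for $g=\bar z$ gives $4\pz\phi=-\cS1=\cC\bar z-\bar z$. Hence, for $0\le m\le4$,
\[
4\|\pz^{m+2}\phi\|_0=\|\pz\cC X^m\bar z\|_0\les\|X^m\bar z\|_1\les\|x\|_{m+1}\les1
\]
by \eqref{eq:cauchy} and \eqref{eq:Xbound}. The derivatives $\pzb^{m+2}\phi$ are the conjugates of these, and the mixed derivatives are constant because $4\pz\pzb\phi=-1$. Finally, $\Om_t$ has the same area as the unit disc, so $|\na\phi|\le\int_{|x|<1}(2\pi|x|)^{-1}dx=1$. Thus $\|\na\phi\|_{H^5(\Om_t)}\les1$, and the theorem follows from section \ref{norms}.
\end{proof}

\subsection{Estimates for $p$.}

\begin{proposition}\label{pprop}
$\|p\|_5+\|\dot V\|_4+\|D_t\na V\|_3+\|\dot p\|_4\les1$.
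\end{proposition}

We need the usual estimate for the Dirichlet problem, with a constant which is polynomial in $K$.

\begin{lemma}\label{dirichlet}
For smooth $f$ and real $2\le s\le5$ we have $\|f\|_s\les\|\Delta f\|_{s-2}+|f|_{s-1/2}$.
\end{lemma}

\begin{proof}
Suppose first that $f=0$ on $\pOm$. We show by induction that $\|f\|_m\les\|\Delta f\|_{m-2}$ for $m=1,\dots,5$. At each step it is enough to treat real $f$. For $m=1$, Poincar\'e's inequality gives
\[
\|f\|_1^2\les\|\na f\|_0^2=-\int_\Om f\,\Delta f\,dy\le\|f\|_1\|\Delta f\|_{-1}.
\]
Assume the claim for some $m\le4$. Since $f$ is real, $\pz f$ determines $\na f$. So \eqref{eq:equiv}, lemma \ref{hodge} with $u=\pz f$ and $s=m-1$, and \eqref{eq:c1} give
\[
\|f\|_{m+1}\les\|f\|_m+\|\Delta f\|_{m-1}+\|Zf\|_m .
\]
The function $Zf$ also vanishes on $\pOm$, and
\[
\Delta Zf=Z\Delta f-[Z,\na_j]\na_jf-\na_j[Z,\na_j]f .
\]
The inductive hypothesis and \eqref{eq:c1} therefore give $\|Zf\|_m\les\|\Delta f\|_{m-1}+\|f\|_m$ and $\|f\|_m\les\|\Delta f\|_{m-1}$. This completes the induction.

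On the smooth domain $\Om_t$, the Dirichlet problem with a smooth right-hand side and zero boundary values has a smooth solution. By density, the solution operator extends to a map $H^{m-2}\to H^m$ of norm $\les1$ for $m=2,\dots,5$, and interpolation gives the same bound for real $s$. For general $f$, apply this to $f-h$, where $h$ is the Poisson integral in $y$ of $f|_{\pOm}$, and use $\|\Delta h\|_{s-2}\les\|h\|_s\le C|f|_{s-1/2}$.
\end{proof}

\begin{proof}[Proof of proposition \ref{pprop}]
By \eqref{eq:basic} we have $\|\Delta p\|_3\les1$, so $\|p\|_5\les1$. Euler's equation and theorem \ref{phithm} give $\|\dot V\|_4\les1$. This bounds $D_t\na_jV=\na_j\dot V-(\na_jV^k)\na_kV$ in $H^3$. Lastly, $\dot p=0$ on $\pOm$, and by \eqref{eq:comm} and \eqref{eq:basic},
\[
\Delta\dot p=-2(D_t\na_jV^k)\na_kV^j+(\na_jV^k)\na_k\na_jp+\na_j\big[(\na_jV^k)\na_kp\big].
\]
Each term on the right is $\les1$ in $H^2$, so $\|\dot p\|_4\les1$.
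\end{proof}

\section{Energy estimates.}

On $\pOm$ define
\[
n=\tfrac12\na|y|^2=(\pt x^2,-\pt x^1),\qquad \lambda=-\pa_rp .
\]
Then $N\,dS=n\,d\theta$. Since $p$ vanishes on $\pOm$, we have $\na p=-\lambda n$ there, and by proposition \ref{pprop},
\begin{equation}\label{eq:lambda}
|\lambda|+|\dot\lambda|\les1\quad\text{on }\pOm .
\end{equation}
By \eqref{eq:taylor}, $\lambda>0$ at $t=0$. We work on the largest interval $I\subseteq[0,T_0]$ containing $0$ on which $\lambda$ is everywhere positive.

Let $\xi=Z^5x$, and let $f^\sharp=Z^5f-\xi^k\na_kf$ be the good unknown of a function $f$. Put
\[
U=V^\sharp,\qquad \sigma=\xi^jn_j,\qquad \gamma_a=\pzb\,\pa_a\bar z .
\]
Here $Z$ acts on each component, so $\xi$ and $U$ take values in $\mathbf{C}^2$. The energies are
\[
E_1=\int_\Om|U|^2dy+\int_{\pOm}\lambda|\sigma|^2d\theta,\qquad
E_2=\|\omega\|_{4.5}+\|\gamma\|_{3.5},\qquad
E_3=\max_{\pOm}\frac1\lambda .
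\]
Since $\|U\|_0^2\le E_1$ and $|\sigma|_0^2\le E_1E_3$, the next proposition shows that these energies and $K$ control the norms in theorem \ref{main}.

\begin{proposition}\label{coercive}
$\|V\|_5\les1+E_2+\|U\|_0$ and $\|x\|_{5.5}\les1+E_2+|\sigma|_0$.
\end{proposition}

\begin{proof}
For $m=0,\dots,4$, lemma \ref{hodge}, \eqref{eq:c2} and \eqref{eq:basic} give
\[
\|Z^mw\|_{5-m}\les1+\|\omega\|_4+\|Z^{m+1}w\|_{4-m}.
\]
These five inequalities, together with $\|Z^5w\|_0\le C\|Z^5V\|_0\les1+\|U\|_0$, prove the first estimate.

For the second, let $R=1+E_2+|\sigma|_0$. We first show that $\|\mu\|_{4.5}\les R$. We have $\pzb\pa_a\bar z=\gamma_a$ and $\pz\pa_az=\bar\gamma_a$, and $Z$ has smooth coefficients. Hence
\begin{equation}\label{eq:half}
\|\pzb Z\bar z\|_{3.5}+\|\pz Zz\|_{3.5}\les R .
\end{equation}
Applying $\pz$ and then $\pzb$ to $Z\bar z=\mu Zz$ gives
\begin{align}
\pz Z\bar z&=(Zz)\,\pz\mu+\mu\,\pz Zz,\label{eq:dmu}\\
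\tfrac14(Zz)\,\Delta\mu&=\pz(\pzb Z\bar z)-\pzb(\mu\,\pz Zz)-(\pzb Zz)\,\pz\mu .\notag
\end{align}
The last product is $\les1$ in $H^3$. So $\|\Delta\mu\|_{2.5}\les R$, by \eqref{eq:half} and lemma \ref{Zlemma}.

To estimate $\mu$ on the boundary, apply $Z^3$ to $Z\mu=(Z^2\bar z-\mu Z^2z)/Zz$. By \eqref{eq:leib} with $m=3$,
\[
Z^4\mu=\frac{(Zz)Z^5\bar z-(Z\bar z)Z^5z}{(Zz)^2}+\rho,\qquad\|\rho\|_1\les1 .
\]
On $\pOm$ we have $Zz=\bar y(n_1+in_2)$ and $Z\bar z=-\bar y(n_1-in_2)$, while $Z^5z=\xi^1+i\xi^2$ and $Z^5\bar z=\xi^1-i\xi^2$. The numerator therefore equals $2\bar y\sigma$ there. As $Z=-i\bar y\pt$ on $\pOm$, we obtain $|\mu|_4\le C(|\mu|_3+|Z^4\mu|_0)\les R$. Lemma \ref{dirichlet} now gives $\|\mu\|_{4.5}\les R$.

By \eqref{eq:half} and \eqref{eq:dmu}, both first derivatives of $Z\bar z$ are $\les R$ in $H^{3.5}$. Thus $\|Z\bar z\|_{4.5}\les R$, and hence $\|Z\pa_a\bar z\|_{3.5}\les R$. Lemma \ref{hodge} with $u=\pa_a\bar z$ and $s=3.5$ gives $\|\pa_a\bar z\|_{4.5}\les R$, which is the second estimate.
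\end{proof}

\subsection{$E_1$.}

We will show that
\begin{equation}\label{eq:E1}
|\dot E_1|\les1+\|V\|_5^2+|\sigma|_0^2 .
\end{equation}

\begin{lemma}\label{good}
$\|Z^5\na f-\na f^\sharp\|_0\les\|f\|_5$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to terms whose $L^2$ norm is $\les\|f\|_5$. Using \eqref{eq:comm}, then \eqref{eq:leib}, and then \eqref{eq:c2} for $Zf$ and $Zx$, we find
\begin{align*}
Z^5\na_jf&=Z^4\big[\na_jZf-(\na_kf)\na_jZx^k\big]\\
&\equiv Z^4\na_jZf-(\na_kf)\,Z^4\na_jZx^k\\
&\equiv\na_jZ^5f-(\na_kf)\,\na_j\xi^k=\na_jf^\sharp+\xi^k\na_j\na_kf .
\end{align*}
The last term is $\equiv0$, since $\|\xi\|_0\les1$ and $\|\na^2f\|_{L^\infty}\les\|f\|_4$.
\end{proof}

By Euler's equation and $\dot\xi=Z^5V$,
\[
F:=\dot U+\na p^\sharp=(\na p^\sharp-Z^5\na p)-Z^5\na\phi-(Z^5V^k)\na_kV-\xi^kD_t\na_kV .
\]
We estimate $F$ by lemma \ref{good}, theorem \ref{phithm} and proposition \ref{pprop}. We estimate $\na_jU^j$ by lemma \ref{good} and $\na_jV^j=0$. The result is
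\begin{equation}\label{eq:errors}
\|F\|_0+\|\na_jU^j\|_0+\|U\|_0+\|p^\sharp\|_0\les1+\|V\|_5 .
\end{equation}
On $\pOm$ we have $Z^5p=0$, and $\dot n_k=-(\na_kV^j)n_j$ by \eqref{eq:comm}. This gives the exact identities
\[
p^\sharp=\lambda\sigma,\qquad \dot\sigma=(Z^5V^j-\xi^k\na_kV^j)\,n_j=U^jn_j\qquad\text{on }\pOm .
\]
The divergence theorem then yields
\[
\int_\Om\overline{U^j}\,\dot U^j\,dy=\int_\Om\Big[\overline{U^j}F^j+p^\sharp\,\overline{\na_jU^j}\Big]dy-\int_{\pOm}\lambda\sigma\,\overline{\dot\sigma}\,d\theta .
\]
The real part of the boundary term cancels in $\dot E_1$, and we are left with
\[
\dot E_1=2\re\int_\Om\Big[\overline{U^j}F^j+p^\sharp\,\overline{\na_jU^j}\Big]dy+\int_{\pOm}\dot\lambda\,|\sigma|^2d\theta .
\]
Now \eqref{eq:E1} follows from \eqref{eq:errors} and \eqref{eq:lambda}.

\subsection{$E_2$.}

By \eqref{eq:basic}, $\|\omega\|_{4.5}$ is constant in time. Since $D_t\bar z=w$, two applications of \eqref{eq:comm} give
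\[
\dot\gamma_a=-\tfrac i2\,\pa_a\omega+(\pzb\pa_ax^k)\,\na_kw-(\pzb V^k)\,\na_k\pa_a\bar z .
\]
The function $E_2$ is Lipschitz in time, and by \eqref{eq:prod}, almost everywhere,
\begin{equation}\label{eq:E2}
|\dot E_2|\le\|\dot\gamma\|_{3.5}\les E_2+\|V\|_{4.5}\|x\|_{5.5}.
\end{equation}

\subsection{$E_3$ and the end of the proof.}

The functions $E_3$ and $K$ are locally Lipschitz on $I$. By \eqref{eq:lambda} and proposition \ref{pprop}, almost everywhere,
\begin{equation}\label{eq:E3}
|\dot E_3|\les E_3^2,\qquad |\dot K|\le\|V\|_5+\|\dot V\|_4\les1+\|V\|_5 .
\end{equation}
Let $M=K+E_1+E_2+E_3$. We combine proposition \ref{coercive} with \eqref{eq:E1}, \eqref{eq:E2}, \eqref{eq:E3} and the equivalence of norms in section \ref{norms}. This gives an absolute polynomial $P_1$, with positive coefficients, such that on $I$
\begin{equation}\label{eq:ode}
\|V\|_5+\|x\|_{5.5}+\|\omega\|_{H^{4.5}(\Om_t)}\le P_1[M]\qquad\text{and}\qquad \dot M\le P_1[M]\ \text{ a.e.}
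\end{equation}

It remains to bound $M(0)$. At $t=0$ we have $\lambda|n|=-\na p\cdot N\ge c_0$, so $E_3\les1/c_0$. Since $Z$ is tangent to $\pOm$, the trace theorem gives $|\sigma|_0\les|x|_5\le C\|x\|_{5.5}$. Also $\|U\|_0\les\|V\|_5$, $\|\gamma\|_{3.5}\les\|x\|_{5.5}$ and $\|\omega\|_{4.5}\les\|\omega\|_{H^{4.5}(\Om_0)}$. With \eqref{eq:lambda}, this shows that $M(0)\le M_0:=P_0[E(0)]$, for a polynomial $P_0$ which depends only on $c_0$.

Define $P$ by $P[e]=P_1\big[P_0[e]+1\big]$, and let $T$ be as in theorem \ref{main}. As long as $M\le M_0+1$, \eqref{eq:ode} gives $\dot M\le P[E(0)]$. Hence $M\le M_0+1$ on $I\cap[0,T]$. In particular $\lambda\ge1/(M_0+1)$ there, so by continuity $I$ contains $[0,T]$. The first inequality in \eqref{eq:ode} now gives $E(T)\le P[E(0)]$, which proves theorem \ref{main}. \qed

\end{document}
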